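\documentclass[11pt]{amsart}
\usepackage{latexsym, amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\sca}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Symplectic groups and Parker's conjecture]{Orthogonal determinants of finite symplectic groups in characteristic two, and Parker's conjecture}
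\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parker conjectured that the determinant of the invariant form on an irreducible orthogonal representation of even degree of a finite group has even valuation at every prime above $2$. We prove this for $\Sp(2n,\F_q)$ when $q$ is any power of $2$, the hardest case being $q=2$. More generally, we prove it for every finite group with no composition factor which is sporadic, $F_4(2)$, or the Tits group. The full conjecture is thereby reduced to these $28$ simple groups.
\end{abstract}

\maketitle

\section{Introduction}

Gow \cite{Gow} found the Frobenius-Schur indicators of $\Sp(2n,\F_q)$ for $q$ odd, and Vinroot \cite{Vi} proved that they are all $1$ for $q$ even. A character $\chi$ with indicator $1$ comes with an invariant symmetric bilinear form, unique up to a scalar, and the next question is which form this is. When $\chi(1)$ is even, Nebe \cite{Ne1} showed that its determinant is a well-defined square class $\det(\chi)$ of the character field $\Q(\chi)$. This class decides which of the two finite orthogonal groups contains the reduction of the representation modulo a prime not dividing the group order \cite{NP}. On the evidence of a large number of computed values (see \cite{BNP}), Parker conjectured that {\em $\det(\chi)$ has even valuation at every prime of $\Q(\chi)$ above $2$} \cite[Conjecture 1.3]{Ne2}.

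Nebe \cite{Ne2} proved the conjecture for solvable groups. Hoyer proved it for the symmetric groups, and for $\GL(n,\F_q)$ with $q$ odd \cite{Ho1, Ho2}. The determinants are also known explicitly for some groups of Lie type of small rank \cite{BN, HN}. In Theorem \ref{main1} we prove the conjecture for all symplectic groups in characteristic $2$. Now let $\cE$ be the set consisting of the $26$ sporadic groups, $F_4(2)$, and ${}^2F_4(2)'$. We show in Theorem \ref{main2} that the conjecture holds for every finite group with no composition factor in $\cE$, and in Theorem \ref{main3} that it holds for all finite groups if it holds for the groups in $\cE$. What is left is thus a finite problem. We do not solve that problem here, and for the largest sporadic groups it appears to need a new idea.

The plan of the proof is as follows. Section \ref{Prelim} contains a reduction to simple groups and two lemmas on Hecke algebras. For a group of Lie type in characteristic $2$, the valuation in question is a sum of contributions from the linear characters of a Sylow $2$-subgroup. When all of these are (possibly degenerate) Whittaker characters, we show in Section \ref{Char2} that the contributions cancel. For $\Sp(2n,\F_2)$ there are twice as many linear characters, and the cancellation, proved in Section \ref{Symp}, rests on three further facts:
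\begin{enumerate}
\item[(i)] The additional characters give a split and a non-split Bessel model, and the split one can be exchanged for Whittaker models at the cost of a known power of $2$.
\item[(ii)] The non-split model is multiplicity-free, and its constituents are determined by a congruence modulo $2$ together with a character degree sum.
\item[(iii)] The norms of the Whittaker and Bessel vectors of a regular character can be compared, using a theta correspondence in characteristic $2$.
\end{enumerate}
In Section \ref{Main} we treat odd characteristic and the alternating groups, and deduce the main results.

Several of the tools are borrowed. The passage to a Hecke algebra in odd characteristic is the method of Hoyer \cite{Ho1, Ho2}. The exchange of roots in (i) is familiar from automorphic forms \cite{GRS}. The degree count in (ii) is in the spirit of \cite{Vi}, and in (iii) we adapt arguments of Rallis \cite{Ra} and Kudla \cite{Ku} from local fields. We use the classification of finite simple groups, both directly and through \cite{ILNT, LS}.

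\section{Preliminaries} \label{Prelim}

\subsection{Orthogonal determinants} \label{Dets}

Let $K_0$ be the maximal unramified extension of $\Q_2$. It contains all roots of unity of odd order. Throughout, $K$ is a finite extension of $K_0$, with normalized valuation $v$ and valuation ring $\cO$, and we regard character values as lying in $\bar{K}$. The Brauer group of $K$ is trivial, so every character with values in $K$ is afforded over $K$. Congruences are modulo $2$ unless stated otherwise.

If $X$ is a $K$-space with a non-degenerate symmetric bilinear form $(\ ,\ )$, we put $\delta(X) = v(\det X) \bmod 2$, and we write $X\sca{c}$ for $X$ with its form multiplied by $c$. Then $\delta$ is additive on orthogonal sums and vanishes on hyperbolic spaces, and
$$\delta(X\sca{c}) \equiv \delta(X) + v(c) \dim X, \qquad \delta(X \otimes Y) \equiv \delta(X) \dim Y + \delta(Y) \dim X.$$
If $z$ is an invertible skew-adjoint operator on $X$, then consideration of the Pfaffian gives
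\begin{equation} \label{skew}
\det X = \det z \quad \text{modulo squares}.
\end{equation}
A module with an invariant form of this kind is called {\em orthogonal}. We call a finite group $G$ {\em good} if $\delta(V)=0$ for every $K$ and every absolutely simple orthogonal $KG$-module $V$ of even dimension. Valuations are unchanged by unramified extensions, so $G$ is good exactly when Parker's conjecture holds for $G$.

We need the theorem of Isaacs, Liebeck, Navarro, and Tiep \cite{ILNT}: if $\psi$ is an irreducible character of odd degree, then either $\Q(\psi)$ has odd conductor or $\sqrt{-1} \in \Q(\psi)$. In particular, real-valued irreducible characters of odd degree have values in $K_0$.

\begin{lemma} \label{stable}
Let $G$ be good, and let $V$ be an orthogonal $KG$-module whose character has no real-valued irreducible constituent of odd degree. Then $\dim V$ is even and $\delta(V)=0$.
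\end{lemma}
\begin{proof}
Since $V$ is an orthogonal sum of hyperbolic modules and simple modules, we may assume it is simple. If $\psi$ is a constituent of its character, then $\End_{KG}(V)$ is the field $L = K(\psi)$, and the adjoint involution of $L$ restricts to complex conjugation on $\Q(\psi)$. Let $L_0$ be its fixed field. The form on $V$ is $\mathrm{Tr}_{L_0/K} \circ b$ for an invariant $L_0$-bilinear form $b$. If $\dim_{L_0} V$ is even, then $\det V$ is the norm of $\det b$ up to squares. Since $L_0/K$ is totally ramified, it suffices to show that $b$ has even rank and that $\det b$ has even valuation.

If $L=L_0$, then $\psi$ is real-valued, so $\psi(1)$ is even, and the claim holds because $G$ is good. Otherwise $L = L_0(\sqrt{d})$ and $b$ comes from a Hermitian form of rank $\psi(1)$, so that $\det b = (-d)^{\psi(1)}$. If $\psi(1)$ is odd, then $\sqrt{-1} \in \Q(\psi)$ since $L \neq K$, and we may take $d=-1$.
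\end{proof}

\subsection{Reduction to simple groups}

\begin{proposition} \label{reduction}
Suppose that $G$ is not simple, and that its proper quotients, proper normal subgroups, and proper subgroups of odd index are all good. Then $G$ is good.
\end{proposition}
\begin{proof}
Let $V$ be an absolutely simple orthogonal module of even dimension, let $N$ be a maximal normal subgroup, and let $\theta$ be an irreducible constituent of $V|_N$. By Lemma \ref{stable} we may assume that $\theta$ is real-valued of odd degree, so that it is afforded by an orthogonal $KN$-module $A$. The isotypic components of $V|_N$ are orthogonal and isometric, so $\delta(V) \equiv [G:G_{\theta}] \, \delta(V_{\theta})$. If the index is odd, then $V_{\theta}$ is an absolutely simple $G_{\theta}$-module of even dimension. So we may assume that $G_{\theta}=G$.

Now $V = A \otimes Z$ with $\dim Z$ even, and $\delta(V) = \delta(Z)$. A similitude of a space of odd dimension is a scalar multiple of a unique isometry of determinant $1$. So each $g \in G$ acts as $a_g \otimes z_g$ for a unique $a_g \in \SO(A)$, and $g \mapsto z_g$ makes $Z$ an absolutely simple orthogonal module on which $N$ acts by $\pm 1$. We may assume that $Z$ is faithful. Then $N$ is central of order $2$ and $G/N$ is non-abelian simple. If $G' \neq G$, then $Z|_{G'}$ is absolutely simple and we are done. If $G'=G$ and $P$ is a Sylow $2$-subgroup, then $N \leq P'$ by transfer. Thus $Z|_P$ has no linear constituent, and Lemma \ref{stable} applies to $P$.
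\end{proof}

By induction, we recover Nebe's theorem that solvable groups are good.

\subsection{Iwahori-Hecke algebras}

Let $\cH$ be the Iwahori-Hecke algebra over $K$ of a finite Coxeter system $(W,S)$, with quadratic relations $(T_s-p_s)(T_s+1)=0$. For an $\cH$-module $X$, let $X^{\ind}$ be the subspace on which each $T_s$ acts as $p_s$. For $I \subseteq S$, let $X_I$ be the subspace on which $T_s$ acts as $-1$ for all $s \in I$.

\begin{lemma} \label{solomon}
Suppose the $p_s$ are positive even integers. Let $\iota$ be an automorphism of $(W,S)$ with $\iota^2=1$ which preserves them, and let $X$ have a non-degenerate symmetric form for which $T_s$ has adjoint $T_{\iota(s)}$. Then
$$\sum_{\iota(I)=I} \delta(X_I) \equiv \delta(X^{\ind}) \quad \text{and} \quad \sum_{\iota(I)=I} \dim X_I \equiv \dim X^{\ind}.$$
\end{lemma}
\begin{proof}
The order $\Lambda = \bigoplus \cO T_w$ is stable under adjoints, and reduces to the $0$-Hecke algebra. Its simple modules are therefore the one-dimensional modules $k_D$, for $D \subseteq S$, on which $T_s$ acts as $-1$ if $s \in D$ and as $0$ otherwise \cite{No}. The Poincar\'e polynomials of parabolic subgroups are odd at the $p_s$, so the idempotents $e_I$ and $e_{\ind}$ which project on $X_I$ and $X^{\ind}$ lie in $\Lambda$. On $k_D$, the idempotent $e_I$ acts as $1$ exactly when $I \subseteq D$, and $e_{\ind}$ acts as $1$ exactly when $D = \emptyset$.

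Choose a $\Lambda$-lattice $M \subset X$ contained in its dual $M^{\#}$, and let $m_D$ be the multiplicity of $k_D$ in $M^{\#}/M$. This module is self-dual, so $m_D = m_{\iota(D)}$. If $\iota(I)=I$ then $e_I$ is self-adjoint, and so $\delta(X_I) \equiv \sum_{D \supseteq I} m_D$. Similarly $\delta(X^{\ind}) \equiv m_{\emptyset}$. The number of $\iota$-stable subsets of $D$ is odd only if $D$ contains no $\iota$-orbit, and such sets $D$ other than $\emptyset$ occur in pairs $\{D, \iota(D)\}$. This gives the first congruence. The second follows on scaling the form by a uniformizer.
\end{proof}

\begin{lemma} \label{oddhecke}
Suppose $W$ is a Weyl group which is good, and $p_s = p^{c_s}$ with $p$ an odd prime and $c_s \geq 1$. Let $X$ have a non-degenerate symmetric form for which the $T_s$ are self-adjoint. If all irreducible constituents of $X \otimes \bar{K}$ have even dimension, then $\delta(X)=0$.
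\end{lemma}
\begin{proof}
The generic algebra with parameters $t^{2c_s}$ is split over $\Q(t)$, its simple modules are self-dual, and its specialization at $t=\xi \neq 0$ is semisimple unless $\xi$ is a root of unity other than $\pm 1$ \cite[Chapters 7--11]{GP}. As in Lemma \ref{stable}, we may assume $X$ is absolutely simple. Let $\phi$ be the generic character which gives $X$ at $t = \sqrt{p}$. At any semisimple point $\xi$, the generic invariant form can be scaled so that it specializes to a non-degenerate form. Taking $\xi=1$ shows that it is symmetric.

Choose a rational linear combination $z$ of the elements $T_w - T_{w^{-1}}$ whose determinant $d(t) \in \Q[t^{\pm 1}]$ in this representation is nonzero at $1$ and at $\sqrt{p}$. By \eqref{skew}, $d$ has even order at each semisimple point, $\delta(X) \equiv v(d(\sqrt{p}))$, and $d(1)$ has even $2$-adic valuation since $W$ is good.

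First suppose $\sqrt{p} \in K$. Write $d = c\, t^a g(t)^2 \prod_{n \geq 3} \Phi_n(t)^{e_n}$, with $c \in \Q$ and $\Phi_n$ the cyclotomic polynomials. Both $\Phi_n(1)$ and $\Phi_n(\sqrt{p})$ are units unless $n=2^k$, in which case they are $2$ and $1+p^{n/4}$. If $p \equiv 1 \pmod 4$, these have the same valuation. If $p \equiv 3 \pmod 4$, every rational number has even valuation in $K$. In both cases $\delta(X)=0$.

If $\sqrt{p} \notin K$, then $\phi$ is invariant under $t \mapsto -t$. With $u=t^2$ we can write $d = c\, u^a g(u)^2 \prod_{n \geq 2} \Phi_n(u)^{e_n}$. The ring involution $u \mapsto u^{-1}$, $T_s \mapsto T_s^{-1}$ preserves $\phi$, as one sees at $u=1$, and takes $z$ to another skew element. The reduced norms of two skew units differ by a square of $\Q(u)$ \cite[Proposition 7.1]{KMRT}, so $d(u^{-1})/d(u)$ is a square. As $\Phi_n$ is palindromic of even degree for $n \geq 3$, this forces $e_2$ to be even. Finally, $\Phi_n(p)$ and $\Phi_n(1)$ have the same valuation for $n \geq 3$.
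\end{proof}

\section{Groups of Lie type in characteristic two} \label{Char2}

In this section $G = \bG^F$, where $\bG$ is a simple algebraic group of adjoint type in characteristic $2$ and $F$ is a Steinberg map. By a Levi subgroup we mean a Levi complement in a parabolic subgroup of the finite group, and $R$ and ${}^*R$ denote Harish-Chandra induction and restriction. We refer to \cite{Ca, GM} for the Jordan decomposition of characters and for Gelfand-Graev characters.

\subsection{Models} \label{Models}

A {\em model} assigns to each Levi subgroup $M$ an $M$-conjugacy class of pairs $(H_M, \xi_M)$, where $H_M \leq M$ and $\xi_M: H_M \rightarrow \{\pm 1\}$ is a homomorphism. We require the assignment to be compatible with conjugation in $G$, and the characters $\Gamma_M = \Ind_{H_M}^M \xi_M$ to satisfy the following.
\begin{enumerate}
\item[(M1)] $\Gamma_M$ is multiplicity-free, and its constituents have values in $K_0$.
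\item[(M2)] If $P' = U'M'$ is a parabolic subgroup of $M$, then ${}^*R_{M'}^M \Gamma_M = \Gamma_{M'}$, and the pairs may be chosen so that $H_M \cap P' = H_{M'}$ and $\xi_M$ restricts to $\xi_{M'}$.
\end{enumerate}
The first example is the {\em Whittaker model}, in which $\Gamma_M$ is the Gelfand-Graev character \cite[Section 8.1]{Ca}. Its constituents are the regular characters. There is one in each Lusztig series, its Jordan correspondent is the Steinberg character, and it is a rational combination of Deligne-Lusztig characters.

A real-valued constituent $\rho$ of $\Gamma_M$ is afforded by an orthogonal module. This module contains a unique line on which $H_M$ acts by $\xi_M$, and we call its nonzero elements {\em model vectors}. Put $h(\rho) = v(\rho(1) |H_M|)$.

\begin{lemma} \label{ratio}
Let $A$ afford a real-valued constituent $\rho$ of $\Gamma_M$, and let $\rho'$ be a real-valued constituent of ${}^*R_{M'}^M \rho$. If $a \in A$ and $a' \in A^{U'}$ are model vectors for $\rho$ and $\rho'$, then
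$$v((a,a)) + v((a',a')) \equiv h(\rho) + h(\rho').$$
\end{lemma}
\begin{proof}
Choose the pairs as in (M2), and let $e$ and $e'$ be the idempotents of $\xi_M$ and $\xi_{M'}$. Let $f = e_{U'} e_{\rho'} e'$, where $e_{U'}$ is the averaging idempotent of $U'$ and $e_{\rho'}$ is the central idempotent of $\rho'$. Then $e$ and $f$ act on $A$ as the orthogonal projections on $Ka$ and $Ka'$, so $\tr_A(ef) = (a,a')^2/((a,a)(a',a'))$.

The module $KMf$ affords $R_{M'}^M \rho'$, and by (M2) its only constituent in common with $\Gamma_M$ is $\rho$. So the trace of $ef$ on the regular module is $\rho(1)\tr_A(ef)$. As $H_M \cap P' = H_{M'}$, the coefficient of the identity in $ef$ is $\rho'(1)/([H_M:H_{M'}] |U'||M'|)$. Hence
$$\tr_A(ef) = \frac{[M:P'] \, \rho'(1)}{[H_M:H_{M'}] \, \rho(1)},$$
and $[M:P']$ is odd.
\end{proof}

If $s$ is a semisimple element of the dual group $M^*$, put $g_M(s) = v(|C_{M^*}(s)| \cdot |M|)$. In the Whittaker model, $h(\rho)=g_M(s)$ for the regular character $\rho$ in the series of $s$.

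\begin{lemma} \label{parity}
If $M' \leq M$ and the Lusztig series of $s \in M'^*$ contains a real-valued character of $M'$, then $g_M(s) \equiv g_{M'}(s)$.
\end{lemma}
\begin{proof}
We work in the dual algebraic groups, with an $F$-stable maximal torus of the dual of $M'$ which contains $s$. Let $\Psi$ be the set of roots of the unipotent radical dual to $U'$, and let $\Psi_s$ consist of those roots which are trivial on $s$. Then $g_M(s) - g_{M'}(s) = v(q^{|\Psi|+|\Psi_s|})$, where $q$ is the usual parameter of $F$.

By hypothesis, an element of the Weyl group of the dual of $M'$ inverts $s$. It permutes $\Psi$ and preserves lengths. Since $s$ has odd order, $\alpha(s) \neq \alpha(s)^{-1}$ for $\alpha \in \Psi \setminus \Psi_s$, so this set has an even number of roots of each length. This suffices if $q$ is an integer. For the Suzuki and Ree groups $q^2$ is an integer, and $F$ interchanges the long and short roots in both $\Psi$ and $\Psi_s$. Then $|\Psi| + |\Psi_s|$ is divisible by $4$.
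\end{proof}

\subsection{Cells} \label{Cells}

Fix a model and an absolutely simple orthogonal $KG$-module $V$, with cuspidal pair $(L,\tau)$. For a parabolic subgroup $P=U_PM$, let $V^P$ be the $\xi_M$-eigenspace in $V^{U_P}$. By (M2), all $V^P$ vanish unless $\tau$ occurs in $\Gamma_L$, which we now assume.

Let $W$ be the Weyl group of the $BN$-pair, acting on the real space $\fa$. Each face $\sigma$ of its hyperplane arrangement gives a parabolic subgroup $P_{\sigma} = U_{\sigma}L_{\sigma}$. We may assume that $L=L_{\sigma}$ for the faces $\sigma$ which are open in a certain subspace $\fa_L$. We call the faces in $\fa_L$ {\em cells}, and write $\sigma \leq \sigma'$ if $\sigma$ lies in the closure of $\sigma'$. For each cell, $R_L^{L_{\sigma}} \tau$ has exactly one constituent $\tau_{\sigma}$ in $\Gamma_{L_{\sigma}}$. We let $V(\sigma)$ be the part of $V^{P_{\sigma}}$ in the $\tau_{\sigma}$-isotypic component of $V^{U_{\sigma}}$.

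Let $A$ afford $\tau$, and for an open cell put $V_{\sigma} = \Hom_L(A, V^{U_{\sigma}})$. Averaging over $U_{\sigma'}$ gives isomorphisms $\theta_{\sigma'\sigma}: V_{\sigma} \rightarrow V_{\sigma'}$ \cite{HL2}. Let $W_0$ be the stabilizer of $\tau$ in the group induced on $\fa_L$ by its normalizer in $W$. For $w \in W_0$, composing $\theta_{w^{-1}\sigma, \sigma}$ with transport by $w$ gives an operator $\Omega_w$ on $V_{\sigma}$, defined up to a scalar. Since $\bG$ has connected center, we have the following facts, from \cite{HL1} and \cite[Theorem 8.6]{Lu} (see also \cite[Sections 3.1 and 3.2]{GM}).
\begin{itemize}
\item $W_0$ is a reflection group on $\fa_L$. We fix an open chamber $C$, with simple reflections $S_0$, and let $C_I$ be its facet with stabilizer generated by $I \subseteq S_0$. Each facet is a union of cells.
\item For an open cell $\sigma \subseteq C$, suitable multiples $T_w$ of the $\Omega_w$ are the standard basis of an Iwahori-Hecke algebra $\cH$, which is the endomorphism algebra of $R_L^G \tau$. If $\sigma' \leq \sigma$ lies in $C_I$, the parabolic subalgebra $\cH_I$ is the endomorphism algebra of $R_L^{L_{\sigma'}} \tau$.
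\item When $I=\{s\}$, the ratio $p_s>1$ of the degrees of the two constituents is a power of $2$, and $T_s$ acts by $-1$ for the one of larger degree. In particular $T_s$ is defined over $K_0$.
\end{itemize}
The constituent of $\Gamma_G$ in $R_L^G \tau$ corresponds to a linear character $\eta$ of $\cH$, and by (M2) $\tau_{\sigma}$ corresponds to $\eta|_{\cH_I}$ when $\sigma \subseteq C_I$.

Two pairs $(P_{\sigma}, \tau_{\sigma})$ are conjugate exactly when the cells are $W_0$-conjugate, by the uniqueness of cuspidal supports. Since $V$ is self-dual, some element $\iota$ of $W$ takes $(L,\bar{\tau})$ to $(L,\tau)$, and we choose it to preserve $C$. Then $\iota^2=1$ on $\fa_L$, and for $\sigma \subseteq \bar{C}$ the character $\tau_{\sigma}$ is real-valued exactly when $\iota \sigma=\sigma$. We call such a cell {\em fixed}, and note that $\iota$ then fixes it pointwise. The spaces $V(\sigma)$ for the other cells form hyperbolic pairs. So, summing over the standard parabolic subgroups,
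\begin{equation} \label{cellsum}
\sum_P \delta(V^P) \equiv \sum_{\sigma \text{ fixed}} \delta(V(\sigma)),
\end{equation}
and the same holds for dimensions. A non-empty, relatively open, convex union of cells contains an odd number of cells, since its Euler characteristic with compact support is $\pm 1$. In particular, each $\iota$-stable facet of $C$ contains an odd number of fixed cells.

\begin{proposition} \label{transport}
There is a simple $\cH$-module $E$, with a non-degenerate symmetric form for which $T_s$ has adjoint $T_{\iota(s)}$, neither depending on the model, with the following property. Let $E_I^{\eta}$ be the subspace on which $\cH_I$ acts by $\eta$. For each fixed cell $\sigma \subseteq C_I$ there is a similarity $V(\sigma) \rightarrow E_I^{\eta}$ whose multiplier has valuation congruent to $h(\tau_{\sigma}) + \kappa$, where $\kappa$ does not depend on $\sigma$.
\end{proposition}
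\begin{proof}
We write $\sim$ for equality up to a nonzero scalar. If $\sigma'$ is on a minimal gallery from $\sigma$ to $\sigma''$, then $U_{\sigma'} = (U_{\sigma'} \cap U_{\sigma''})(U_{\sigma'} \cap U_{\sigma})$, and so $\theta_{\sigma''\sigma'}\theta_{\sigma'\sigma} = \theta_{\sigma''\sigma}$. If $\rho$ and $\rho'$ are adjacent open cells whose common wall is not a reflecting hyperplane of $W_0$, then $\tau$ induces irreducibly to the Levi subgroup of that wall, and so $\theta_{\rho\rho'}\theta_{\rho'\rho} \sim 1$. It follows that
$$\theta_{\rho'\rho}\theta_{\rho\sigma} \sim \theta_{\rho'\sigma} \quad \text{and} \quad \theta_{\sigma\rho}\theta_{\rho\rho'} \sim \theta_{\sigma\rho'}$$
for all open cells $\sigma$, first for such $\rho, \rho'$, and then for any $\rho,\rho'$ in one chamber of $W_0$. Hence $\theta_{\rho'\rho} \Omega_w \sim \Omega_w \theta_{\rho'\rho}$ for $\rho,\rho' \subseteq C$. The quadratic relation determines $T_s$ among the multiples of $\Omega_s$. So the spaces $V_{\rho}$ with $\rho \subseteq C$ are all identified with one $\cH$-module $E$, canonically up to scalars.

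The space $V_{\rho}$ is dual to $\Hom_L(A^*, V^{U_{\rho}})$, which $\iota$ identifies with $V_{\iota\rho}$, and these pairings are compatible with the maps $\theta$. This gives a non-degenerate bilinear form on $E$, up to a scalar. If $\sigma \leq \rho$ lies in $C_{\{s\}}$, the eigenspaces of $T_s$ on $V_{\rho}$ come from the isotypic components of $V^{U_{\sigma}}$. Each of these pairs only with the dual component, so $T_s$ has adjoint $T_{\iota(s)}$.

For $\sigma \subseteq C_I$, write the $\tau_{\sigma}$-isotypic component of $V^{U_{\sigma}}$ as $A_{\sigma} \otimes M_{\sigma}$. Then $V(\sigma) = a \otimes M_{\sigma}$ for a model vector $a$. For an open cell $\rho \geq \sigma$ in $C$, this component contributes a copy of $M_{\sigma}$ to $V_{\rho}$, namely $E_I^{\eta}$. Changing $\rho$ involves only a map $\theta$ inside $L_{\sigma}$, which acts on the factor $A_{\sigma}$. So we have an identification $V(\sigma) \cong E_I^{\eta}$, canonical up to scalars. If $\sigma$ is fixed, then $\iota$ is also represented in $L_{\sigma}$, so the form on $E_I^{\eta}$ is a multiple of the form on $M_{\sigma}$. Thus the identification is a similarity. Taking $\sigma \subseteq C$ shows that the form on $E$ is symmetric.

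If $\sigma \leq \sigma'$ are both fixed, the inclusion of the corresponding subspaces of $E$ is, up to a scalar, the map $a \otimes m \mapsto a' \otimes m$, with $a$ and $a'$ as in Lemma \ref{ratio}. So the valuations of the two multipliers differ by $h(\tau_{\sigma}) + h(\tau_{\sigma'})$ modulo $2$. Every fixed cell is a face of a fixed cell in $C$, and the fixed points of $\iota$ in $C$ form a connected set. The result follows.
\end{proof}

\subsection{The general case}

\begin{proposition} \label{generic}
Suppose that $G$ is not $\Sp(2n,\F_2)$, $F_4(2)$, $G_2(2)$, ${}^2B_2(2)$, or ${}^2F_4(2)$. Then $G$ and $G'$ are good.
\end{proposition}
\begin{proof}
Let $U$ be a Sylow $2$-subgroup. By \cite[Lemma 7]{How}, $U/U'$ is the product of elementary abelian root quotients, one for each simple reflection of $W$. The linear characters of $U$ with a given support form one orbit under the torus, whose order is odd. The corresponding eigenspaces in $V$ are all isometric to $V^P$ in the Whittaker model, for the standard parabolic subgroup $P$ given by the support. Lemma \ref{stable}, applied to $U$, gives
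$$\delta(V) \equiv \sum_P \delta(V^P) \quad \text{and} \quad \dim V \equiv \sum_P \dim V^P.$$
Let $\dim V$ be even. We may assume that $\tau$ is regular. The degree of a regular character has the largest $2$-part in its series, so $\eta(T_s)=-1$ for all $s$. By Lemma \ref{parity}, $h(\tau_{\sigma})$ has constant parity on fixed cells, so we may scale the form on $E$ to make all multipliers in Proposition \ref{transport} have even valuation. Now \eqref{cellsum} and Lemma \ref{solomon} give $\delta(V) \equiv \delta(E^{\ind})$ and $\dim V \equiv \dim E^{\ind}$. Since $E$ is simple, $\dim E^{\ind} \leq 1$. Thus $E^{\ind}=0$ and $\delta(V)=0$.

The index of $G'$ is odd. If $V'$ is an absolutely simple orthogonal $G'$-module of even dimension, then $\delta(V') = \delta(\Ind_{G'}^G V')$, which is $0$ by Lemma \ref{stable}.
\end{proof}

\section{The groups $\Sp(2n,\F_2)$} \label{Symp}

Write $G_n = \Sp(2n,\F_2)$. The irreducible characters of $G_n$, and of the groups $\SO^{\pm}(2n,\F_2)$ (the kernels of the Dickson invariant), have values in $K_0$. This follows from \cite{SV}, since unipotent characters of classical groups are rational. So in this section we take $K=K_0$, and $v(2)=1$. We write $[\ \cdot\ ]$ for $1$ or $0$ according as the enclosed condition holds or not.

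\subsection{Linear characters of a Sylow $2$-subgroup} \label{Linear}

For $m \geq 2$, the simple roots of $G_m$ are $e_i - e_{i+1}$ for $i \leq m-2$, $\alpha = e_{m-1}-e_m$, and $\beta = 2e_m$. Each root subgroup $X_{\gamma}$ has order $2$. The commutator of the generators of $X_{\alpha}$ and $X_{\beta}$ is the product of the generators of $X_{\alpha+\beta}$ and $X_{2\alpha+\beta}$, and the other non-simple positive root subgroups lie in $U'$. So a linear character of $U$ is given by arbitrary signs on the simple root subgroups, together with a common sign on $X_{\alpha+\beta}$ and $X_{2\alpha+\beta}$. We call it {\em extra} if the last sign is $-1$.

Let $N_m$ be the unipotent radical of the parabolic subgroup with Levi subgroup $G_1 = \langle X_{\pm\beta} \rangle \cong S_3$. Let $\psi^+$ be the character of $N_m$ which is nontrivial on the root subgroups of $2e_{m-1}$ and of the $e_i-e_{i+1}$ with $i \leq m-2$, and on no others. Let $\psi^-$ agree with $\psi^+$, except that it is nontrivial on $X_{\alpha}$ and $X_{\alpha+\beta}$. Then $\psi^-$ is $G_1$-invariant. An extra character which is nontrivial on the first $m-2$ simple root subgroups restricts on $N_m$ either to $\psi^-$ or to a $G_1$-conjugate of $\psi^+$. Put $H_m = N_m \rtimes C_3$, where $C_3 \leq G_1$, and extend $\psi^-$ trivially to $H_m$. We also put $H_1=C_3$ and $H_0=1$, each with its trivial character.

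For a $G_m$-module $X$, let $\cW(X)$ be the eigenspace of the non-degenerate Whittaker character of $U$. Let $\cW'(X)$ be the eigenspace of the Whittaker character which is trivial on just the first simple root subgroup, with $\cW'(X)=0$ if $m=0$. Let $\cB(X)$ be the $\psi^-$-eigenspace of $H_m$.

\begin{lemma} \label{exchange}
For $m \geq 2$ and $X$ orthogonal, $X^{N_m, \psi^+}$ is isometric to $(\cW(X) \perp \cW'(X))\sca{2^{m-1}}$.
\end{lemma}
\begin{proof}
If $x$ and $y$ are anticommuting isometric involutions of a space, then $1+y$ is a similarity with multiplier $2$ from the fixed space of $x$ to that of $y$.

For $1 \leq p \leq m-1$, order the $e_i$ by moving $e_m$ to just before $e_p$. Let $N^{(p)}$ be generated by the root subgroups which are positive for this order, other than that of the simple root $e_m-e_p$. The rule defining $\psi^+$ also defines a character of $N^{(p)}$. We pass from $N_m$ to $N^{(m-1)}$ by replacing $X_{\alpha}$ with $X_{\beta}$. We pass from $N^{(p+1)}$ to $N^{(p)}$ by replacing the root subgroup of $e_p-e_m$ with that of $e_m-e_{p+1}$. At each step $\psi^+$ is $-1$ on the commutator of the two generators, so they anticommute on the $\psi^+$-eigenspace of the intersection of the two groups. After $m-1$ steps we reach $N^{(1)}$, whose eigenspace is the sum of conjugates of $\cW(X)$ and $\cW'(X)$.
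\end{proof}

Each standard parabolic subgroup $P$ of $G_n$ has Levi subgroup $M \times G_m$, with $M$ a product of general linear groups. Given $V$, let $X_P$ be the $G_m$-module of Whittaker vectors for $M$ in $V^{U_P}$.

\begin{lemma} \label{decomp}
An orthogonal $G_n$-module $V$ has the same invariant $\delta$, and the same dimension modulo $2$, as the orthogonal sum over all $P$ of
$$\cW(X_P) \perp \big(\cW(X_P) \perp \cW'(X_P)\big)\sca{2^{m-1}} \perp \cB(X_P)\sca{2^{[m=0]}}.$$
The statement on dimensions holds for all modules.
\end{lemma}
\begin{proof}
By Lemma \ref{stable} we may replace $V$ by $V^{U'}$. The characters which are not extra give the first terms. The extra ones give the spaces $X_P^{N_m,\psi^{\pm}}$ with $m \geq 2$. We apply Lemma \ref{exchange} for $\psi^+$, and Lemma \ref{stable} with the group $C_3$ for $\psi^-$. The last two terms cancel each other when $m=1$, where they are $X_P$ and $X_P^{C_3}$, and when $m=0$, where each is $X_P\sca{2}$.
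\end{proof}

\subsection{The Bessel model} \label{Bessel}

On a Levi subgroup $M \times G_m$, take the product of the Whittaker pair of $M$ and $(H_m,\psi^-)$. We show that this is a model, which we call the {\em Bessel model}. Write $\Gamma_m$ for the Gelfand-Graev character of $G_m$, and $\Delta_m = \Ind_{H_m}^{G_m} \psi^-$.

For (M2) we apply Mackey's formula to a parabolic subgroup of $G_m$, where we may take $m \geq 2$. Each double coset under $N_mG_1$ is represented by a parabolic subgroup $P_{\sigma}$ with $\beta \leq 0$ on $\sigma$. It contributes only if $\psi^-$ is trivial on $N_m \cap U_{\sigma}$, which forces all other simple roots to be $\leq 0$ on $\sigma$. So $P_{\sigma}$ is opposite to a standard parabolic subgroup. This double coset is a single double coset under $H_m$, because $C_3$ is transitive on $G_1/X_{-\beta}$. Finally, $H_m \cap P_{\sigma}$ is the required subgroup of $L_{\sigma}$.

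For (M1), recall that the centralizer of a semisimple element $s$ in the dual of $G_n$ is $C_s \times G_j$, where $C_s$ is a product of general linear and unitary groups, and $G_j$ belongs to the eigenvalue $1$. For a unipotent character $\phi$ of $G_j$, let $\chi_{s,\phi}$ have Jordan decomposition $(s, \St \otimes \phi)$. For these groups the Jordan decomposition commutes with Harish-Chandra induction and with Alvis-Curtis duality $D$ \cite[Section 4.7]{GM}, where we take $D$ up to sign.

For $j \geq 2$, let $\mu_j$ be the unipotent principal series character on which the Hecke generator of $\beta$ acts as $2$ and the other generators act as $-1$. Let $\nu_j$ correspond to the sign character in the Harish-Chandra series of the cuspidal unipotent character $\nu_2$ of $G_2$. From \cite[Section 13.8]{Ca}, the characters $D\mu_j$ and $D\nu_j$ have the odd degrees
$$(2^j+1)(2^{j-1}+1)/3 \quad \text{and} \quad (2^j-1)(2^{j-1}-1)/3,$$
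and the degrees of $\mu_j$ and $\nu_j$ are $2^{j^2-2j}$ times these. Put $\cP_j = \{\mu_j,\nu_j\}$ for $j \geq 2$, and let $\cP_0$ and $\cP_1$ consist of the trivial character.

\begin{proposition} \label{besselchars}
We have $\Delta_n = \sum_{(s)} \sum_{\phi \in \cP_j} \chi_{s,\phi}$. In particular, the Bessel model satisfies {\rm (M1)}.
\end{proposition}
\begin{proof}
Let $R_1$ be Harish-Chandra induction from $G_{n-1}$ to $G_n$. We apply Lemma \ref{decomp} to each irreducible character, and use (M2) for both models. The terms $\cW$ cancel, the terms $\cW'$ give $R_1 D\Gamma_{n-1}$, and the terms $\cB$ give $D\Delta_n$. Thus $\sum_{\chi} \chi(1) \chi \equiv R_1 D\Gamma_{n-1} + D\Delta_n$. Applying $D$, we obtain
$$\langle \chi_{s,\phi}, \Delta_n \rangle \equiv (D\phi)(1) + \langle \phi, R_1 \St_{j-1} \rangle,$$
where the last term is absent if $j=0$. For $\phi \in \cP_j$ the right side is $1$ if $j=0$, is $2+1$ if $j=1$, and is odd if $j \geq 2$, since the last term then vanishes. So all the characters listed occur in $\Delta_n$, and it remains to compare degrees. For every $j \geq 0$,
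$$\sum_{\phi \in \cP_j} \phi(1) = 2^{j^2} - \tfrac{1}{3}(4^j-1) \, 2^{(j-1)^2}.$$
The classes $(s)$ with $j \geq 1$ correspond to the semisimple classes for $G_{n-1}$, with the same $C_s$. So the sum of the degrees of the listed characters is
$$\Gamma_n(1) - \tfrac{1}{3}(4^n-1)\Gamma_{n-1}(1) = \tfrac{2}{3}\Gamma_n(1) = [G_n:H_n]. \qedhere$$
\end{proof}

For $\phi \in \cP_j$ we have $v(\phi(1)) \equiv j^2 + [j=1]$, and $v(|H_m|) = m^2 - [m \geq 1]$. So if $\rho$ is a character of $M \times G_m$ in the Bessel model and in the series of $s$, and its component on $G_m$ has parameter $j$, then
\begin{equation} \label{besselh}
h(\rho) + [m=0] \equiv g_{M \times G_m}(s) + 1 + [j=1].
\end{equation}

\subsection{A theta correspondence} \label{Theta}

A regular character with $j=0$ lies in both models. Lemma \ref{ratio} does not compare its two model vectors, and this is the purpose of the next result.

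\begin{proposition} \label{theta}
Let $m \geq 2$, and let $\pi$ afford a real-valued regular character of $G_m$ with $j=0$. If $a \in \cW(\pi)$ and $a' \in \cB(\pi)$ are nonzero, then $v((a,a)) + v((a',a')) \equiv m-1$.
\end{proposition}
\begin{proof}
Let $U_1$ be the unipotent radical of the stabilizer of a vector. Since $j=0$ we have $\pi^{U_1}=0$, and so $\cW'(\pi)=0$. Let $\pi^{\mathrm{ex}}$ be the sum of the eigenspaces of the four extra characters which are nontrivial on the first $m-2$ simple root subgroups. By Lemma \ref{exchange}, $\pi^{\mathrm{ex}}$ has even dimension and $\delta(\pi^{\mathrm{ex}}) \equiv m-1 + v((a,a)) + v((a',a'))$. We must show that $\delta(\pi^{\mathrm{ex}})=0$.

\smallskip
{\em Step 1: The Weil representation.} Let $(Y,Q)$ be a non-degenerate quadratic space of even dimension over $\F_2$. Let $\omega_Y$ be the space of $K$-valued functions on $Y^m$, with its standard form and the permutation action of $\Or(Y)$. There is a commuting action of $G_m$ by isometries, as follows. The root subgroups of $2e_i$ and $e_i+e_k$ act by multiplication by $(-1)^{Q(y_i)}$ and $(-1)^{(y_i,y_k)}$. That of $e_i-e_k$ acts by the substitution $y_k \mapsto y_k+y_i$. The reflection in $2e_i$ acts by the normalized Fourier transform in $y_i$, up to a sign depending only on $Y$. We have $\omega_{Y \perp Y'} = \omega_Y \otimes \omega_{Y'}$.

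To see that this action exists, it is enough to consider planes. For a hyperbolic plane, a Fourier transform in one of the two coordinates turns these operators into the permutation action on $\F_2^{2m}$. If $Y$ is an anisotropic plane, then $Y \perp Y$ is hyperbolic, so the operators define an action up to sign. For $m \geq 4$ it lifts to $G_m$, whose Schur multiplier is trivial, and the lift agrees with the given operators on the Siegel parabolic subgroup, which is perfect. Smaller $m$ follow by restriction.

Functions supported on $y_1=0$ are fixed by $U_1$. So the functions in the $\pi$-isotypic component of $\omega_Y$ vanish there, and hence, by the action of $\GL(m,\F_2)$, on all linearly dependent tuples. A Whittaker vector is supported on tuples of mutually orthogonal vectors. Therefore $\pi$ does not occur in $\omega_Y$ if $\dim Y < 2m$.

\smallskip
{\em Step 2: Doubling.} Let $R(Y)$ be the space of $\Or(Y)$-invariants in the corresponding representation of $G_{2m}$. On $G_m \times G_m$ it restricts to $(\omega_Y \otimes \omega_Y)^{\Or(Y)}$. Sending $f$ to $g \mapsto (gf)(0)$ maps $R(Y)$ to the permutation module $I$ of $G_{2m}$ on Lagrangian subspaces.

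This map is injective. Suppose that the elements of its kernel vanish on tuples of rank less than $d$, and let $f$ be one of them. Using Fourier transforms in the first $d$ variables, we see that the sum of $f(y_1,\ldots,y_d,0,\ldots,0)$ over all tuples with given values of $Q(y_i)$ and $(y_i,y_k)$ is zero. The independent tuples among these form one orbit by Witt's theorem. So $f$ vanishes on them, and the claim follows by induction on $d$.

The characters of the Siegel radical of $G_{2m}$ correspond to quadratic forms on $\F_2^{2m}$, and those which occur in $R(Y)$ are the pull-backs of $Q$. For each of the $2m+1$ spaces $Y$ with $\dim Y \leq 2m$, choose a constituent of $R(Y)$ containing a pull-back of $Q$ by a surjection. These constituents are distinct. As $\dim \End(I) = 2m+1$, they exhaust $I$.

The graphs of isometries form one $G_m \times G_m$-orbit of Lagrangian subspaces, with diagonal stabilizer. Every other Lagrangian subspace is fixed by a conjugate of $U_1 \times 1$. So for $\pi'$ irreducible, $\pi \otimes \pi'$ occurs in $I$ once if $\pi' \cong \pi$, and not at all otherwise. It follows that $\pi$ occurs in $\omega_Y$ for some $Y$, necessarily with $\dim Y=2m$. Moreover, the $\pi$-isotypic component is $\pi \otimes \Pi$ with $\Pi$ an absolutely simple orthogonal $\Or(Y)$-module, and this is also the whole $\Pi$-isotypic component.

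\smallskip
{\em Step 3: If $U_x$ is the unipotent radical of the stabilizer of a singular vector $x \in Y$, then $\Pi^{U_x}=0$.} Write $Y = \langle x,x' \rangle \perp Y'$ with $\langle x, x' \rangle$ a hyperbolic plane, and $y_i = a_ix+b_ix'+y_i'$. After a Fourier transform in the $a_i$, the space $\omega_Y$ is a direct sum of copies of $\omega_{Y'}$ indexed by the vectors $(a^*,b) \in \F_2^{2m}$, and $G_m$ permutes these in the natural way. Each is stable under $U_x \cong Y'$. The summand at $0$ does not contain $\pi$, by Step 1. On the summand with $b=0$ and $a^*=(1,0,\ldots,0)$, an element $w \in Y'$ acts by multiplication by $(-1)^{(w,y_1')}$. So the invariants there are supported on $y_1'=0$, and the formulas of Step 1 show that they are fixed by $U_1$. As $G_m$ is transitive on nonzero vectors, $\pi$ does not occur in $\omega_Y^{U_x}$.

\smallskip
{\em Step 4: Transfer to $\Pi$.} We have $\pi^{\mathrm{ex}} = \pi_0 \perp \pi_1$, where $X_{\beta}$ acts on $\pi_{\epsilon}$ by $(-1)^{\epsilon}$. Each $\pi_{\epsilon}$ is an eigenspace for the subgroup of $U$ generated by the positive root subgroups other than $X_{\alpha}$. The functions in $\pi_{\epsilon} \otimes \Pi$ are supported on the independent tuples with
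$$Q(y_{m-1}) = (y_{m-1},y_m) = 1, \qquad Q(y_m)=\epsilon,$$
and all other values $Q(y_i)$ and $(y_i,y_k)$ zero. These form one $\Or(Y)$-orbit. In such a tuple, $y_1,\ldots,y_{m-2}$ define a flag of totally singular subspaces. Let $N$ be the unipotent radical of its stabilizer, and let $Y_4$ be the remaining four-dimensional space. We take the same $y_1,\ldots,y_{m-1}$ for both values of $\epsilon$, with $y=y_{m-1}$ and $y_m$ in $Y_4$, and we let $Y^{\epsilon}$ be the plane orthogonal to $y$ and $y_m$ in $Y_4$.

The substitutions $y_k \mapsto y_k+y_i$ with $i<k$ and $i \leq m-2$ generate a group which acts freely on the tuples. So the eigenfunctions on our orbit form a scaled copy of $\Ind_{N \Or(Y^{\epsilon})}^{\Or(Y)} \xi$, where $\xi(g)$ is $-1$ raised to the sum, over $i \leq m-2$, of the coefficient of $y_i$ in $gy_{i+1}$. Neither $\xi|_N$ nor the scale depends on $\epsilon$. One of the groups $\Or(Y^{\epsilon})$ has order $2$ and the other has order $6$. By Frobenius reciprocity, $\pi_{\epsilon}$ is similar to $Z^{\Or(Y^{\epsilon})}$, where $Z = \Pi^{N,\xi}$, and the two multipliers have equal valuations.

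The stabilizer of $y$ in $\Or(Y_4)$ acts on $Z$. It is $\langle t \rangle \times S$, where $t$ is the reflection in $y$ and $S \cong S_3$ lies in $\SO(Y)$. Up to conjugacy, the two groups $\Or(Y^{\epsilon})$ are $\langle ts \rangle$ and $\langle ts, C_3 \rangle$, for an involution $s \in S$. Write $Z = Z^{C_3} \perp (T \otimes M)$, where $T$ is the two-dimensional simple $S$-module and $t$ acts on $M$. The two $s$-eigenlines of $T$ have norms of the same valuation. Since $\dim \pi^{\mathrm{ex}}$ is even, we conclude that $\dim M$ is even and
$$\delta(\pi^{\mathrm{ex}}) = \delta\big((T \otimes M)^{ts}\big) = \delta(M).$$

\smallskip
{\em Step 5: $\delta(M)=0$.} Suppose first that $\Pi|_{\SO(Y)}$ is reducible. The operator which is $1$ on one summand and $-1$ on the other is a similitude with multiplier $\pm 1$. It commutes with $\SO(Y)$ and anticommutes with $t$. So it interchanges the two eigenspaces of $t$ on $M$, and $\delta(M)=0$.

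Now suppose that $\Pi|_{\SO(Y)}$ is irreducible. Let $x_i=y_i$ for $i \leq m-2$, and let $x_{m-1}$ be a singular vector of $Y_4$ orthogonal to $y$. Write $u_i(w)$ for the Siegel transformation attached to $x_i$ and a vector $w$ of the remaining plane, which we choose to contain $y$. We may take $s = u_{m-1}(y)$. We apply the exchange argument of Lemma \ref{exchange} to $N\langle s \rangle$. If $m \geq 3$, first replace the root element $x_{m-1} \mapsto x_{m-1}+x_{m-2}$ by $u_{m-1}(w)$, where $(w,y)=1$. Their commutator has $\xi$-value $-1$. Then move $x_{m-1}$ to the front of the flag, exactly as $e_m$ was moved before. This shows that $Z^s$ is isomorphic to the sum of a non-degenerate Whittaker space of $\Pi|_{\SO(Y)}$ and a subspace of $\Pi^{U_x}$, where $x=x_{m-1}$. For $m=2$ this holds with no exchange. By Step 3 and the uniqueness of Whittaker vectors, $\dim M \leq \dim Z^s \leq 1$. As $\dim M$ is even, $M=0$.
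\end{proof}

\subsection{A computation in type $B$}

\begin{proposition} \label{spgood}
The group $G_n$ is good.
\end{proposition}
\begin{proof}
We may take $n \geq 2$. Let $V$ be an absolutely simple orthogonal module of even dimension, and use the notation of Section \ref{Cells}. Here $L = \prod_i \GL(k_i,\F_2) \times G_{m_0}$ and $\tau = \bigotimes_i \tau_i \otimes \pi_0$. By Proposition \ref{besselchars}, all terms in Lemma \ref{decomp} vanish unless $\pi_0$ is regular with $j=0$, or is of the form $\chi_{s,\nu_2}$. In the second case only the terms $\cB$ occur, $\eta$ is the sign character, and $j \geq 2$ on every cell. Then $h(\tau_{\sigma})$ has constant parity on fixed cells by \eqref{besselh} and Lemma \ref{parity}, and $\delta(V)=0$ as in Proposition \ref{generic}. So we assume that $\pi_0$ is regular.

Let $r$ be the number of $k_i$ equal to $1$, and put $c=n-r$. The space $\fa_L$ has one coordinate for each general linear factor, and we let $z_1,\ldots,z_r$ be those with $k_i=1$. We may assume that if $\tau_i$ is not real-valued then its dual is not among the factors. Then $W_0 = W' \times W(B_r)$, where $W'$ has a factor for each distinct $\tau_i$ with $k_i>1$. This factor is of type $B$ if $\tau_i$ is real-valued, and is a symmetric group otherwise. We take $C = C' \times \{0<z_1<\cdots<z_r\}$. On the ordered coordinates of a non-real $\tau_i$, the element $\iota$ acts by reversal and change of sign, and it fixes all other coordinates.

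Correspondingly $\cH = \cH' \otimes \cH_r$, where $\cH_r$ has generators $T_0,\ldots,T_{r-1}$ for the walls $z_1=0$ and $z_i=z_{i+1}$, all with parameter $2$. In the Whittaker model $\eta$ is the sign character. By Proposition \ref{besselchars}, in the Bessel model $\eta(T_0)=2$, and $\eta$ is $-1$ on all other generators.

For a fixed cell $\sigma$, let $m(\sigma)$ be the rank of the symplectic factor of $L_{\sigma}$, and let $j=j(\sigma)$ be the number of $z_i$ which vanish on $\sigma$. Real-valued $\tau_i$ with $k_i>1$ have $k_i$ even, and the nonzero coordinates of the non-real $\tau_i$ come in pairs. Hence $m(\sigma) \equiv c+j$. Call $\sigma$ {\em special} if $j<r$ and $z_{j+1}$ is strictly smaller than all other nonzero coordinates in absolute value. The terms $\cW'$ in Lemma \ref{decomp} are the Whittaker terms of the special cells. Let $V^W(\sigma)$ and $V^B(\sigma)$ be the spaces $V(\sigma)$ for the two models, with the second scaled by $2$ if $m(\sigma)=0$. Summing over fixed cells, Lemma \ref{decomp} becomes
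\begin{align}
\delta(V) \equiv{} & \sum_{\sigma} (m(\sigma)-1)\dim V^W(\sigma) + \sum_{\sigma} \delta(V^B(\sigma)) \label{threesums} \\
& + \sum_{\sigma \text{ special}} \big( \delta(V^W(\sigma)) + m(\sigma)\dim V^W(\sigma) \big). \nonumber
\end{align}

Scale the form on $E$ so that the multipliers of Proposition \ref{transport} have even valuation for the spaces $V^W(\sigma)$. By \eqref{besselh} and Lemma \ref{parity}, those for $V^B(\sigma)$ have valuation congruent to $\kappa + [j=1]$, for some constant $\kappa$. To find it, take a fixed cell $\sigma \subseteq C$. The character $\tau_{\sigma}$ is then the same in both models, and its symplectic component is real-valued and regular with $j=0$. So $\kappa \equiv m(\sigma)-1 \equiv c-1$. This is Proposition \ref{theta} if $m(\sigma) \geq 2$. If $m(\sigma)=1$ the component has degree $1$, and if $m(\sigma)=0$ it is our scaling by $2$.

On the fixed points of a facet, the sign of each coordinate is constant. So the special fixed cells in a facet form a convex set, and their number is odd whenever it is nonzero. We may therefore replace the sums in \eqref{threesums} by sums over $\iota$-stable facets. For each $j$, we apply Lemma \ref{solomon} to the generators of $\cH'$ together with $T_{j+1},\ldots,T_{r-1}$, omitting $T_{j+1}$ in the sum over special cells. Everything vanishes unless $\cH'$ acts on $E$ by its index character. In that case $E$ is a simple $\cH_r$-module, and what remains involves the following subspaces of $E$:
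\begin{align*}
A_j &: \ T_0 = \cdots = T_{j-1} = -1, && T_{j+1} = \cdots = T_{r-1} = 2 && (0 \leq j \leq r),\\
B_j &: \ T_0 = \cdots = T_{j-1} = -1, && T_{j+2} = \cdots = T_{r-1} = 2 && (0 \leq j < r),\\
D_j &: \ T_i = \eta(T_i) \text{ for } i<j, && T_{j+1} = \cdots = T_{r-1} = 2 && (0 \leq j \leq r).
\end{align*}
Here $\eta$ is the character of the Bessel model. If $a_j$, $b_j$, $d_j$ are the dimensions, we get $\dim V \equiv \sum b_j + \sum d_j$ and
$$\delta(V) \equiv \sum_j (c+j-1)a_j + \sum_j \big(\delta(B_j) + (c+j)b_j\big) + \sum_j \big(\delta(D_j) + (c-1)d_j\big) + d_1.$$
If $E$ were the index character, then $\dim V$ would be odd. So $\sum a_j \equiv 0$ by Lemma \ref{solomon}, and $\sum b_j \equiv \sum d_j$, which gives
\begin{equation} \label{typeB1}
\delta(V) \equiv \sum_j j a_j + \sum_j \big(\delta(B_j) + (j+1)b_j\big) + \sum_j \delta(D_j) + d_1.
\end{equation}

Define $B_j'$ like $B_j$, but with $T_{j+1} = \cdots = T_{r-2}=2$, and put $k=r-j-1$. Under the subalgebra generated by $T_{j+1},\ldots,T_{r-1}$, only the index and reflection representations contribute to $B_j$ and $B_j'$. They do so with multiplicities $a_j$ and $b_j-a_j$. The sum of these two representations has an orthogonal basis $f_0,\ldots,f_k$ with norms $1,2,\ldots,2^k$, in which $\sum f_i$ spans the index representation. The two relevant lines in the reflection representation are spanned by the projections of $f_0$ and $f_k$, whose norms have ratio $2^{k-1}$. Thus $\delta(B_j) \equiv \delta(B_j') + (r-j)(b_j-a_j)$. Let $E^0$ be the subspace on which $T_0,\ldots,T_{r-2}$ all act as $2$. By Lemma \ref{solomon} for $\cH_{r-1}$, we have $\sum \delta(B_j') \equiv \delta(E^0)$ and $\sum b_j \equiv \dim E^0$. Substituting in \eqref{typeB1},
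\begin{equation} \label{typeB2}
\delta(V) \equiv \delta(E^0) + (r+1)\dim E^0 + \sum_j \delta(D_j) + d_1, \qquad \dim E^0 \equiv \sum_j d_j.
\end{equation}

We evaluate this with Hoefsmit's seminormal form \cite[Section 10.1]{GP}. The module $E$ is labeled by a pair of partitions $(\lambda,\mu)$, and has an orthogonal basis indexed by standard tableaux. The elements $L_1=T_0$ and $L_{i+1} = \frac{1}{2}T_iL_iT_i$ act diagonally. The eigenvalue of $L_i$ is $2^{1+k}$ or $-2^k$, according as $i$ is in a box of content $k$ of $\lambda$ or of $\mu$. The space $E^0$ is nonzero, and then one-dimensional, only for the pairs $((r),\emptyset)$, $((r-1,1),\emptyset)$, and $((r-1),(1))$. By Pieri's rule, all $D_j$ vanish unless $\mu=(b)$ with $b \geq 0$, and $\lambda$ is empty or a hook. If they all vanish, then $E^0=0$ and $\delta(V)=0$. If $\lambda$ is empty, only $D_0$ is nonzero, and it is a line. The second congruence in \eqref{typeB2} then forces $r=1$, so that $E=E^0=D_0$ and $\delta(V)=0$.

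Finally, let $\lambda = (a,1^{\ell-1})$. Then $D_{\ell-1}$ and $D_{\ell}$ are lines and the other $D_j$ vanish. So $E^0=0$, which excludes $(\ell,b) = (1,0)$, $(1,1)$, and $(2,0)$. Let $f$ span $D_{\ell-1}$, and put $k=r-\ell+1$. The components of $f$ in the seminormal basis correspond to orderings $(x_1,\ldots,x_k)$ of the eigenvalues
$$x=2^{2-\ell}; \qquad 2^2,\ldots,2^a; \qquad -1,\ldots,-2^{b-1}.$$
The norm of such a component is a constant multiple of $\prod_{i<i'} (2x_{i'}-x_i)/(x_{i'}-x_i)$. Indeed, on the plane spanned by two tableaux which differ by interchanging consecutive eigenvalues $x_i$ and $x_{i+1}$, the projection $(T+1)/3$ for the corresponding generator $T$ has diagonal entries $(2x_{i+1}-x_i)/(3(x_{i+1}-x_i))$ and the same with $x_i$ and $x_{i+1}$ interchanged. The product vanishes for non-standard orderings, and its sum over all orderings is $\prod_{i \leq k}(2^i-1)$ by \cite[III.1.4]{Mac}. The line $D_{\ell}$ is spanned by the sum $f'$ of the components with $x_1=x$. Therefore
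$$\frac{(f',f')}{(f,f)} = \frac{1}{2^k-1} \prod_{x' \neq x} \frac{2x'-x}{x'-x} = \frac{1}{2^k-1} \cdot \frac{2^{a+1}-x}{4-x} \cdot \frac{2^b+x}{1+x}.$$
The first two factors are units. The last has valuation $0$ if $\ell \geq 3$, valuation $-1$ if $\ell=2$ and $b \geq 1$, and valuation $1$ if $\ell=1$ and $b \geq 2$. Since $d_1 = [\ell \leq 2]$, in each case \eqref{typeB2} gives $\delta(V)=0$.
\end{proof}

\section{Main Results} \label{Main}

Propositions \ref{generic} and \ref{spgood} together give our first main result.

\begin{theorem} \label{main1}
Let $q$ be any power of $2$. If $\chi$ is an irreducible character of $\Sp(2n,\F_q)$ of even degree, then $\det(\chi)$ has even valuation at every prime of $\Q(\chi)$ above $2$.
\end{theorem}

Two more families of simple groups must be considered.

\begin{proposition} \label{oddchar}
Let $G$ be a finite reductive group in odd characteristic $p$, and suppose that the reflection subgroups of its Weyl group $W$ are good. Then $G$ is good.
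\end{proposition}
\begin{proof}
Let $V$ be absolutely simple and orthogonal of even dimension, and let $UT$ be a Borel subgroup. Since $|U|$ is odd, Lemma \ref{stable} shows that $\dim V^U$ is even and $\delta(V)=\delta(V^U)$. The characters of $T$ on $V^U$ form one $W$-orbit, and by Lemma \ref{stable} for $T$ we may assume they are real-valued. Let $\theta$ be one of them, with eigenspace $E$. If a simple reflection moves $\theta$, its Hecke operator is a similarity between the two eigenspaces whose multiplier is a power of $p$. So $\delta(V) \equiv [W:W_{\theta}]\,\delta(E)$, and we may assume that the index is odd and $\dim E$ is even.

The space $E$ is an absolutely simple module for the Hecke algebra of $\theta$, which has a basis $b_w$, $w \in W_{\theta}$, of normalized double coset sums. By \cite{HL1}, $W_{\theta} = R \rtimes \Omega$, where the $b_w$ with $w \in R$ span an Iwahori-Hecke algebra $\cH$ of a reflection subgroup $R$, with parameters positive powers of $p$. The $b_c$ with $c \in \Omega$ normalize $\cH$, and $b_cb_{c'}$ is a scalar multiple of $b_{cc'}$. The group $\Omega$ is abelian, because $R$ is the stabilizer of an extension of $\theta$ to the torus of a regular embedding \cite[Theorem 8.6]{Lu}. The adjoint of $b_w$ is $\pm b_{w^{-1}}$. It follows that each $b_c$ is a similitude whose multiplier is a unit. Also each generator $T_s$ of $\cH$ is self-adjoint, since its pair of eigenvalues is not stable under negation.

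The constituents of $E|_{\cH}$ all have the same dimension, and by Lemma \ref{oddhecke} we may assume it is odd. They are then defined over $\Q$ (see \cite[Section 9.3]{GP}). The $b_c$ permute the isotypic components transitively, so we may assume their number is odd, and replace $E$ by one of them and $\Omega$ by its stabilizer. Then $E = E_0 \otimes Z$ with $\dim E_0$ odd and $\dim Z$ even, and $\delta(E)=\delta(Z)$. We can write $b_c = a_c \otimes z_c$ with $a_c$ an isometry. The $z_c$ are similitudes with unit multipliers which generate $\End(Z)$, and they commute up to scalars, necessarily $\pm 1$. So each $z_c^2$ is a scalar, and each $z_c$ is self-adjoint or skew-adjoint. Some two of them anticommute, and then one of these two or their product is skew-adjoint. Its determinant is a unit, so $\delta(Z)=0$ by \eqref{skew}.
\end{proof}

\begin{proposition} \label{alt}
The alternating groups are good.
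\end{proposition}
\begin{proof}
We use induction on $n \geq 5$, and Hoyer's theorem that the symmetric groups are good \cite{Ho1} (see \cite[Section 6]{Ho2}). It is enough to consider a Specht module $V=S^{\lambda}$ over $K_0$ with $\lambda$ self-conjugate, whose restriction to $A_n$ is $V^+ \perp V^-$ with $V^+$ orthogonal of even dimension. Call a partition odd if its Specht module has odd dimension.

The constituents of $V^+|_{A_{n-1}}$ are Specht modules, apart from at most one half of a self-conjugate one. By Lemma \ref{stable} and parity, we may assume that $\lambda$ contains an odd partition $\mu$ of $n-1$. Let $d$ be the power of $2$ with $d \leq n-1<2d$. By \cite{Mac71}, $\mu$ has a hook of length $d$ whose removal leaves an odd partition $\kappa$. The hook of $\lambda$ at the same box has length $d$ or $d+1$.

If it has length $d$, then by symmetry $\lambda$ has two such hooks, so $n=2d$ and the $d$-core of $\lambda$ is empty. The hook formula then gives $\dim V \equiv 2 \pmod 4$, a contradiction. So it has length $d+1$. As $n<2(d+1)$, it is the only hook of this length, and so lies on the diagonal. Its removal leaves $\kappa$, which is thus self-conjugate and odd, so $|\kappa| \leq 1$. If $\kappa$ is empty, then $\dim V = \binom{d}{d/2} \equiv 2 \pmod 4$, again a contradiction. Hence $n=d+2$ and $\lambda = (k+1,2,1^{k-1})$, where $d=2k$.

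Let $t=(n-1,n)$. The map $x \mapsto x+tx$ is a similarity from $V^+$ to $V^t$, so $\delta(V^+)=\delta(V^t)$. The only odd partitions of $d$ in $\lambda$ are $\nu=(k+1,1^{k-1})$ and its conjugate $\nu'$. The isometry which is $\pm 1$ on $V^{\pm}$ anticommutes with odd permutations. So it takes the $\nu'$-part of $V^t$ to the $\nu$-part of the $(-1)$-eigenspace of $t$. By Lemma \ref{stable} for $S_d$, it follows that $\delta(V^t) = \delta(S^{\nu} \otimes M) = \delta(M)$, where $M$ is the two-dimensional multiplicity space of $S^{\nu}$ in $V$. The two boxes of $\lambda/\nu$ have contents $0$ and $-k$. By Young's seminormal form $\det M = 1-k^{-2}$, which has even valuation because $k$ is even.
\end{proof}

Recall that $\cE$ consists of the sporadic simple groups, $F_4(2)$, and ${}^2F_4(2)'$.

\begin{theorem} \label{main2}
Let $G$ be a finite group with no composition factor in $\cE$, and let $\chi$ be an irreducible character of $G$ with even degree and Frobenius-Schur indicator $1$. Then $\det(\chi)$ has even valuation at every prime of $\Q(\chi)$ above $2$.
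\end{theorem}
\begin{proof}
The class of groups with no composition factor in $\cE$ is closed under normal subgroups and quotients. It is also closed under subgroups of odd index. By induction on the order, it is enough to check this for a maximal subgroup of odd index in a simple group which is alternating or of Lie type. These subgroups are listed by Liebeck and Saxl \cite{LS}. In characteristic $2$ they are parabolic, and in no case do they have a composition factor in $\cE$.

So by Proposition \ref{reduction}, a counterexample $G$ of least order is a non-abelian simple group outside $\cE$. It is not alternating, by Proposition \ref{alt}. Suppose it is of Lie type in odd characteristic. The reflection subgroups of its Weyl group have smaller order and no composition factor in $\cE$, so they are good. Then Proposition \ref{oddchar} shows that the corresponding simply connected group is good, and hence so is $G$. The remaining groups are of Lie type in characteristic $2$. Since $\Sp(4,\F_2)' \cong A_6$ and $G_2(2)' \cong \mathrm{PSU}(3,\F_3)$ have been dealt with, they are covered by Propositions \ref{generic} and \ref{spgood}.
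\end{proof}

\begin{theorem} \label{main3}
Parker's conjecture holds for all finite groups if and only if it holds for the $28$ simple groups in $\cE$.
\end{theorem}
\begin{proof}
A counterexample of least order is simple by Proposition \ref{reduction}, and lies in $\cE$ by Theorem \ref{main2}.
\end{proof}

\end{document}
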